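\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Propagation of chaos with optimal rate and polynomial growth in time\\ for bosons with a point pair-interaction}
\author{Claude}
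\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons on the line with a repulsive delta interaction in the mean field scaling. For every condensate wave function in $L^2$ and every $N$-body initial state, we bound the trace distance between the correlation functions and the cubic NLS prediction by $C(1+|t|)^{54}$ times the sum of the initial one-particle distance and $1/N$. The rate $1/N$ is optimal, and no energy or regularity assumption is made. Coherent states are approximated in norm by squeezed states with error $O(\eps^{1/2})$, again with polynomial growth in time. With a constant exponential in time, both results hold for the attractive delta interaction and for all potentials in $L^p(\R^d)+L^\infty(\R^d)$, $p>d/2$. The polynomial growth comes from a Lipschitz bound of order $|t|^5$ for the defocusing NLS flow on bounded sets of $L^2(\R)$.
\end{abstract}

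\section{Introduction}
The chaos conservation hypothesis asserts that a large system of weakly coupled bosons which starts close to a product state remains close to one. This paper asks how close, for how long, and for which initial states.

Consider the Hamiltonian
\[
{\rm H}_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j)
\]
on the space $L^2_s(\R^{dN})$ of symmetric functions. Given a unit vector $\Psi$, let $\gamma^t_{k}$ be the $k$-particle correlation function of $e^{-it{\rm H}_N}\Psi$, that is, its reduced density matrix with trace one. The hypothesis compares $\gamma_k^t$ with $\p_t^{\otimes k}$, where $\p_t=|\varphi_t\ra\la\varphi_t|$ and $\varphi_t$ is a normalized solution of the Hartree equation
\begin{equation}\label{hartree}
i\partial_t\varphi=-\Delta\varphi+(V*|\varphi|^2)\varphi .
\end{equation}
Our main example is $d=1$, $V=\kappa\delta$. Then ${\rm H}_N$ is the Lieb--Liniger Hamiltonian and \eqref{hartree} is the cubic NLS equation.

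Bounded potentials were treated through the BBGKY hierarchy by Spohn \cite{Spo}. A second approach, due to Hepp \cite{Hep} and Ginibre and Velo \cite{GV}, follows coherent states in Fock space as $\eps=1/N\to0$. It was made quantitative in \cite{RS}, and Chen, Lee and Schlein \cite{CLS} reached the rate $Ce^{C|t|}/N$ for factorized $H^1$ data when $V^2\le C(1-\Delta)$. More singular potentials are allowed in \cite{KP}, with a slower rate, and in \cite{Li}, without a rate. Fr\"ohlich, Knowles and Schwarz \cite{FKS} used Kato smoothing to treat the Coulomb potential without regularity assumptions on the data. For norm approximations see \cite{LNS,NN,BPPS}. Growth in time slower than exponential has been obtained in special situations, such as dispersing condensates in $\R^3$ \cite{DL} and a stationary condensate on the torus \cite{BBM}.

The study of the point interaction began in \cite{ABGT,AGT}. Ammari and Breteaux \cite{AB} proved propagation of chaos for $V=\delta$ and factorized $H^2$ data, without a rate. They deduced it from a norm approximation of coherent states with error $e^{ce^{c|t|}}\eps^{1/8}$. Rosenzweig \cite{Ro} obtained, for both signs of $\kappa$, the rate $N^{-1/6}$ with a constant exponential in time, for $\varphi_0\in H^2$ and under a condition on the energy per particle. He also proved convergence for $\varphi_0\in L^2$ when the $N$-body state is built from $\varphi_0$ truncated at frequency $(\log N)^\eta$.

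\medskip
We prove that for $V=\kappa\delta$ with $\kappa\ge0$, every unit vector $\varphi_0\in L^2(\R)$, every $N$ and every unit vector $\Psi\in L^2_s(\R^N)$,
\begin{equation}\label{intro}
\Tr\big|\gamma_k^t-\p_t^{\otimes k}\big|\le C_\kappa\,k^4\,(1+|t|)^{54}\Big(\Tr\big|\gamma_1^0-\p_0\big|+\frac1N\Big).
\end{equation}
Thus chaos propagates under no other hypothesis than chaos at time zero. For factorized data it does so up to times $o(N^{1/54})$, uniformly in $\varphi_0$. We also improve the coherent state estimate of \cite{AB} to $C(1+|t|)^{34}\eps^{1/2}$, for all $\varphi_0\in L^2$.

The proof has a quantum part and a classical part. The quantum part (Theorems \ref{coherent} and \ref{chaos}) holds for either sign of $\kappa$ and for all $V\in L^p(\R^d)+L^\infty(\R^d)$ with $p>d/2$, $p\geq1$. It bounds the errors by a fixed power of $1+|t|$ and of the norm of the linearized Hartree flow, which grows at most exponentially. Proposition \ref{sharp} shows that this norm has to appear, and that $1/N$ cannot be improved. The classical part (Theorem \ref{nls}) shows that the linearized defocusing NLS flow around an arbitrary $L^2$ solution grows at most like $|t|^5$. We know of no earlier polynomial bound of this generality.

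Several tools are borrowed. The Egorov formulation is that of \cite{FKS}, and the inclusion--exclusion in Lemma \ref{egorov} is a cumulant expansion as in \cite{BG}. We estimate Dyson terms in tensor products of Bourgain spaces \cite{Bo}, with one time variable per particle. We group these terms in the spirit of \cite{KM} and count them by the normal form of \cite{CF}. Lemma \ref{sewing} adapts the sewing argument of rough path theory \cite{Gu}. The classical part starts from Kaup's expansion in squared eigenfunctions \cite{Kau}.

We do not determine the true powers of $t$, and we do not expect ours to be sharp. For $\kappa<0$ we obtain only exponential growth in general. The endpoint $p=d/2$ is not treated.

\medskip
Sections \ref{prem} and \ref{boson} introduce the notation and the quantum dynamics. Section \ref{secnls} is devoted to the classical flow and Section \ref{secquad} to the quadratic approximation. Coherent states are treated in Section \ref{seccoh} and propagation of chaos in Section \ref{secchaos}. Appendix \ref{appA} contains the basic estimate on diagrams, and Appendix \ref{appB} states three known results that we use.

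\section{Preliminaries}\label{prem}
Let $\h=L^2(\R^d)$, with scalar product antilinear on the left. On the symmetric Fock space over $\h$ we use the vacuum $\Omega$, the number operator $\N$, the projections $1_k=1_{[0,k]}(\N)$ and the Weyl operators $W(f)=e^{a^*(f)-a(f)}$. Here $[a(f),a^*(g)]=\la f,g\ra$, with no small parameter. For a bounded operator $K:\h^{\otimes r}\to\h^{\otimes s}$, let $K^{Wick}$ be the Wick quantization of $z\mapsto\la z^{\otimes s},Kz^{\otimes r}\ra$. It changes $\N$ by $s-r$ and satisfies the number estimate
\begin{equation}\label{number}
\|K^{Wick}1_k\|\le(k+s)^{(r+s)/2}\|K\|.
\end{equation}

A bounded real-linear map $L$ between complex Hilbert spaces has a linear part $L_+$ and an antilinear part $L_-$, given by $L_\pm=\frac12(L\mp iLi)$. We set
\[
|L|=\max\big(\|L_+\|,\|L_-\|_{\HS}\big).
\]
Since $L_-=\frac i2[L,i]$, the Leibniz rule gives
\begin{equation}\label{leibniz}
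\|(L_J\cdots L_1)_-\|_{\HS}\le\sum_{j=1}^J\|L_J\cdots L_{j+1}\|\,\|(L_j)_-\|_{\HS}\,\|L_{j-1}\cdots L_1\|.
\end{equation}

\section{Many-boson system}\label{boson}
The following assumption is in force throughout.

\medskip\noindent
{\bf (V)} {\it $V=V_1+V_2$ with $V_1,V_2$ real and even, $V_2\in L^\infty(\R^d)$ and $V_1\in L^p(\R^d)$, where $1\le p<\infty$ and $p>d/2$. If $d=p=1$, then $V_1$ may be a finite measure, and $\|V_1\|_1$ is its total variation.}

\medskip\noindent
We put $\theta=d/(2p)<1$ and $\sigma=(1-\theta)/2$. The positive constants $C,c,T_0$ depend only on $d$, $p$ and upper bounds for $\|V_1\|_p$, $\|V_2\|_\infty$ and $\|\varphi_0\|_\h$. We decrease $T_0$ finitely many times. Complex conjugation reverses time in all our equations, so proofs are written for positive times.

The potential $V$ is infinitesimally form bounded with respect to $-\Delta$. Hence for real $g$ the form sum
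\[
H_m(g)=\sum_{j=1}^m-\Delta_{x_j}+g\sum_{i<j}V(x_i-x_j)
\]
is self-adjoint on $\h^{\otimes m}$. On symmetric functions ${\rm H}_N=H_N(1/N)$, and on Fock space we set $\mathcal H_\eps=\bigoplus_mH_m(\eps)$.

Let $V^\nu=\rho_\nu*V_1+V_2$, where $\rho_\nu$ is an even approximate identity. The $V^\nu$ are bounded and satisfy (V) uniformly. They converge to $V$ in $\mathcal L(H^1,H^{-1})$, so the corresponding unitary groups converge strongly. We shall prove estimates for bounded potentials, with constants as above, and then let $\nu\to\infty$.

For bounded $V$ the coupling $g$ may be complex, and we write
\[
\VV(t)=e^{-it(\Delta_1+\Delta_2)}V(x_1-x_2)e^{it(\Delta_1+\Delta_2)} .
\]

\begin{lem}\label{complex}
Let $V$ be bounded. If $|t|\le T_0$ and $g\in\C$ satisfies $|g|\le8e/m$, then $\|e^{-itH_m(g)}\|\le e^{m/4}$.
\end{lem}
\begin{proof}
The Dyson series of $e^{itH_m(0)}e^{-itH_m(g)}$ is the sum, over all words $e_1\cdots e_n$ whose letters are pairs of particles, of
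\[
(-ig)^n\int_{0<t_1<\dots<t_n<t}\VV_{e_n}(t_n)\cdots\VV_{e_1}(t_1)\,dt_1\cdots dt_n.
\]
Call two words equivalent if they differ by exchanges of adjacent disjoint pairs. Order the letters of a word by the transitive closure of the relation ``occurs earlier and shares a particle''. The words of its class correspond bijectively to the linear extensions of this order. Operators on disjoint pairs commute. Therefore the integrals of one class add up to the amplitude of a single diagram, whose lines join consecutive letters containing a given particle. By Lemma \ref{diagram}, the class contributes at most $(C|g|T_0^\sigma)^n\le x^n$, where $x=1/(2em)$, if $T_0$ is small.

A class is determined by its layers $L_1,L_2,\dots$, where $L_r$ is the set of letters at which the longest chain ending there has length $r$. Each pair in $L_{r+1}$ meets a pair in $L_r$, and at most $2m|L_r|$ pairs do so. Give each letter the weight $x$. The possible continuations of a layer $L$ then have total weight at most $e^{|L|}$. This follows by induction on the maximal number of further layers, because $(1+xe)^{2m|L|}\le e^{|L|}$. Summing over the first layer gives the bound $(1+xe)^{m^2/2}\le e^{m/4}$.
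\end{proof}

\section{The cubic NLS equation}\label{secnls}
We first recall the standard $L^2$ theory of \eqref{hartree}, see \cite{T,Ca}. With $r=4p/(2p-1)$ one has $\|(V_1*(f_1f_2))f_3\|_{r'}\le\|V_1\|_p\prod\|f_i\|_r$. By the Strichartz estimates, the equation is solved by contraction in $C([0,T_0];L^2)\cap L^{4/\theta}([0,T_0];L^r)$. Mass conservation gives a global flow $\Phi_t$ on $\h$. The flow is smooth, and for $|t|\le T_0$ its first two derivatives are bounded by $C$. The solutions for $V^\nu$ converge to the solution for $V$ in the above norm. By the uniform bound on second derivatives, the differentials of the flows converge strongly too.

The linearized flow $S(t,s)=D\Phi_{t-s}(\varphi_s)$ is a real-linear propagator which preserves ${\rm Im}\la\cdot,\cdot\ra$. When $\|\varphi_0\|=1$ we also put $\q_t=1-\p_t$ and
\[
S^\perp(t,s)=\q_tS(t,s):\varphi_s^\perp\to\varphi_t^\perp .
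\]
By mass conservation and gauge invariance, $S(t,s)\varphi_s^\perp\subset\varphi_t^\perp+i\R\varphi_t$ and $S(t,s)(i\varphi_s)=i\varphi_t$. Hence $S^\perp$ is a symplectic propagator as well. With $s,s'$ ranging between $0$ and $t$, define
\[
\Lambda(t)=\sup_{s,s'}\|S(s,s')\|,\qquad\Lambda_\perp(t)=\sup_{s,s'}\|S^\perp(s,s')\| .
\]
Then
\begin{equation}\label{expo}
1\le\Lambda_\perp(t)\le\Lambda(t)\le Ce^{C|t|}.
\end{equation}
For the defocusing NLS equation much more is true.

\begin{thm}\label{nls}
Let $d=1$ and $V=\kappa\delta$ with $\kappa\ge0$. For every $\varphi_0\in L^2(\R)$,
\[
\Lambda(t)\le C(1+|t|)^5 ,
\]
where $C$ depends only on $\kappa$ and a bound for $\|\varphi_0\|_{L^2}$. In particular, $\Phi_t$ is Lipschitz on each ball of $L^2(\R)$ with constant $C(1+|t|)^5$.
\end{thm}

The proof needs three lemmas. Since $D\Phi_t$ is continuous, we may take $\varphi_0$ in the Schwartz class. The function $v=\sqrt{\kappa/2}\,\varphi$ and the solutions $w$ of the linearized equation satisfy
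\begin{equation}\label{lin}
iv_t=-v_{xx}+2|v|^2v,\qquad iw_t=-w_{xx}+4|v|^2w+2v^2\bar w .
\end{equation}
The $L^4_tL^\infty_x$ Strichartz estimate on unit intervals gives
\begin{equation}\label{strich}
\int_0^t\big(\|v\|_\infty+\|v\|_\infty^2+\|v\|_4^2\big)\,d\tau\le C(1+t).
\end{equation}

We use the following facts of direct scattering theory for Schwartz potentials \cite{ZS,FT}. Write $\zeta=\xi+iy$ and $\vartheta=\zeta x+2\zeta^2t$. The system
\begin{equation}\label{lax}
\psi_x=\mathsf A\psi,\qquad
\psi_t=2\zeta\mathsf A\psi+i\begin{pmatrix}-|v|^2&v_x\\-\bar v_x&|v|^2\end{pmatrix}\psi,\qquad
\mathsf A=\begin{pmatrix}-i\zeta&v\\ \bar v&i\zeta\end{pmatrix},
\end{equation}
is compatible. For $y\ge0$ it has Jost solutions $\psi^\pm$, continuous in $\zeta$ and holomorphic for $y>0$. They are normalized by $e^{-i\vartheta}\psi^+\to(0,1)$ as $x\to+\infty$ and $e^{i\vartheta}\psi^-\to(1,0)$ as $x\to-\infty$. For fixed $t$ the functions $e^{\mp i\vartheta}\psi^\pm$ are bounded. Up to $O(|\zeta|^{-2})$, uniformly in $x$,
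\begin{equation}\label{asym}
e^{-i\vartheta}\psi^+=\Big(\frac v{2i\zeta},\,1-\frac1{2i\zeta}\int_x^\infty|v|^2\Big),\qquad
e^{i\vartheta}\psi^-=\Big(1-\frac1{2i\zeta}\int_{-\infty}^x|v|^2,\,-\frac{\bar v}{2i\zeta}\Big).
\end{equation}
These expansions may be differentiated with respect to a parameter on which $v$ depends smoothly. The Wronskian $\alpha=\det(\psi^-,\psi^+)$ is independent of $(x,t)$, and $|\alpha|\ge1$. Let $\sigma_1$ exchange the two components. For real $\zeta$,
\[
|\psi_2^+|^2-|\psi_1^+|^2=|\psi_1^-|^2-|\psi_2^-|^2=1,\qquad\psi^-/\alpha=\tilde\psi+r\psi^+,\quad\tilde\psi=\sigma_1\overline{\psi^+},
\]
where the reflection coefficient $r(\zeta)$ is independent of $(x,t)$. The constants in these qualitative statements depend on $v$. They will only be used for terms which tend to zero.

For $y<0$ we define solutions of \eqref{lax} by $\psi^\pm(\zeta)=\sigma_1\overline{\psi^\pm(\bar\zeta)}$, and we still write $\alpha=\det(\psi^-,\psi^+)$. For two points $P=(x,t)$, $P'=(x',0)$ and $j\in\{1,2\}$, put
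\[
g_{+,j}=\psi_1^+(P)\psi_j^-(P')/\alpha,\qquad g_{-,j}=\psi_1^-(P)\psi_j^+(P')/\alpha,\qquad T_j=g_{+,j}-g_{-,j}.
\]
Up to a sign, $T_j$ is an entry of the matrix that transports solutions of \eqref{lax} from $P'$ to $P$. Hence $T_j$ is an entire function of $\zeta$. We write $[F](\xi)=F(\xi+i0)-F(\xi-i0)$. The first lemma is a form of the closure relation of \cite{Kau}.

\begin{lem}\label{rep}
If $w_0\in C_c^\infty(\R)$ and $w(\cdot,t)=S(t,0)w_0$, then
\[
w(x,t)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R\!\int_\R\Big([g_{+,1}^2]\,\overline{w_0(x')}-[g_{+,2}^2]\,w_0(x')\Big)dx'\,d\xi .
\]
\end{lem}
\begin{proof}
Vary the initial datum of $v$ in the direction $w_0$, and denote the derivative by a dot. Let $M=(\psi^-/\alpha,\psi^+)$ for $y>0$ and $M(\zeta)=\sigma_1\overline{M(\bar\zeta)}\sigma_1$ for $y<0$, so that $\det M=1$. By \eqref{asym}, $E=(\dot MM^{-1})_{12}$ equals $w/(2i\zeta)+O(|\zeta|^{-2})$ in both half-planes. Cauchy's theorem gives $\int_{-R}^R[E]\,d\xi\to-\pi w$. The boundary values of $M$ are $(\tilde\psi+r\psi^+,\psi^+)$ from above and $(\tilde\psi,\psi^++\bar r\tilde\psi)$ from below. Hence
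\[
-[E]=\dot r\,(\psi_1^+)^2+\overline{\dot r\,(\psi_2^+)^2}.
\]
Finally, $\partial_x\det(\psi^-,\dot\psi^-)=\bar w(\psi_1^-)^2-w(\psi_2^-)^2$. Integrating this at time $0$ gives
$\alpha^2\dot r=\int\big(\bar w_0(\psi_1^-)^2-w_0(\psi_2^-)^2\big)dx'$. Substitution yields the formula.
\end{proof}

We now fix $j$ and omit it, and we assume $t\ge1$. For $y>0$ set
\[
m=|\psi_2^+|^2-|\psi_1^+|^2,\qquad h(\zeta)=\log\frac{m(P)}{m(P')},\qquad z=x-x'+4\xi t,\qquad D=2\int_0^t\|v\|_\infty\,d\tau\le Ct .
\]
The positivity of $m$ is checked below. The functions $g_\pm$ may be exponentially large in $t$, but the next lemma shows that they are never large together.

\begin{lem}\label{jost}
Let $\zeta=\xi+iy$ with $0<y\le2$.
\begin{itemize}
\item[(i)] $|g_\pm(\zeta)|^2+|g_\pm(\bar\zeta)|^2\le Cy^{-3}e^{\pm h(\zeta)}$, and $\int_\R|g_+g_-|(\xi\pm iy)\,d\xi\le Cy^{-2}$.
\item[(ii)] If $|z|>D$, then $h(\zeta)$ has the sign of $-z$ and $|h(\zeta)|\ge2y(|z|-D)$.
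\item[(iii)] If $|\zeta'-\zeta|\le y/2$, then $|h(\zeta')|\le C|h(\zeta)|+Cty$.
\end{itemize}
\end{lem}
\begin{proof}
Let $s^+=\psi_1^+/\psi_2^+$ and $s^-=\psi_2^-/\psi_1^-$. From \eqref{lax} we get $\partial_xm=-2y|\psi^+|^2$, so $m=2y\int_x^\infty|\psi^+|^2>0$ and $|s^+|<1$. In the same way $|s^-|<1$. The second equation of \eqref{lax} gives the transport equation
\begin{equation}\label{transport}
\partial_tm=\beta\,\partial_xm,\qquad\beta=4\xi-\frac{4\,{\rm Im}(v\,\overline{s^+})}{1+|s^+|^2},\qquad|\beta-4\xi|\le2|v| .
\end{equation}
Moreover $\big|\partial_x|\psi^+|^2\big|\le2(y+|v|)|\psi^+|^2$ and $\int_x^{x+1}|v|\le\|v\|_2$. For $y\le3$ this implies
\begin{equation}\label{mbound}
cy|\psi^+|^2\le m\le|\psi^+|^2,\qquad1-|s^+|^2\ge cy,\qquad
\varrho:=-\partial_x\log m=2y\,\frac{1+|s^+|^2}{1-|s^+|^2}\in[2y,C].
\end{equation}

(i) We have $\alpha=\psi_1^-\psi_2^+(1-s^+s^-)$ and $|1-s^+s^-|\ge cy$. Hence at every point of space-time
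\[
|\psi^+||\psi^-|\le C|\alpha|/y,\qquad|\psi_i^+\psi_i^-|\le C|\alpha|\,(|s^+|+|s^-|)/y\quad(i=1,2).
\]
The first inequality, used at $P'$, gives $|g_+|^2\le Cy^{-2}|\psi^+(P)|^2/|\psi^+(P')|^2\le Cy^{-3}e^h$. Used at $P$, it gives the bound for $g_-$. Passing to $\bar\zeta$ only exchanges components.

By the second inequality, the integral bound follows from $\int|s^\pm(\xi+iy)|^2d\xi\le\pi\|v\|_2^2$. As $s^\pm$ belong to the Hardy space $H^2$, it suffices to prove this for $y=0$. There $|s^+|^2\le-\log(1-|s^+|^2)=2\log|\psi_2^+|$. Cauchy's theorem for $\log(e^{-i\vartheta}\psi_2^+)$ and \eqref{asym} give $\int2\log|\psi_2^+|\,d\xi=\pi\int_x^\infty|v|^2$. The same argument applies to $s^-$.

(ii) Let $X$ solve $X'(\tau)=-\beta(X(\tau),\tau;\zeta)$ with $X(0)=x'$. By \eqref{transport}, $m(\cdot\,;\zeta)$ is constant along this curve, and $|x-X(t)-z|\le D$. Therefore
\begin{equation}\label{hformula}
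h(\zeta)=-\int_{X(t)}^x\varrho(\tilde x,t;\zeta)\,d\tilde x ,
\end{equation}
and (ii) follows from $\varrho\ge2y$.

(iii) A tilde on $s^+,\varrho,\beta$ denotes the value at $\zeta'$. By the Schwarz--Pick lemma, the pseudo-hyperbolic distance between $s^+$ and $\tilde s^+$ is at most $1/3$. Hence $|s^+-\tilde s^+|\le\frac12(1-|s^+|^2)$, and $1-|\tilde s^+|^2$ is comparable to $1-|s^+|^2$. It follows that
\[
\tilde\varrho\le C\varrho,\qquad|\tilde\beta-\beta|\le2y+C|v|(1-|s^+|^2).
\]
Along the curve $X$ associated with $\zeta$, \eqref{transport} and \eqref{mbound} then give
\[
\Big|\frac d{d\tau}\log m(X(\tau),\tau;\zeta')\Big|=\tilde\varrho\,|\tilde\beta-\beta|\le Cy(1+|v|).
\]
By \eqref{strich}, $h(\zeta')=-\int_{X(t)}^x\tilde\varrho\,d\tilde x+O(ty)$. We conclude by comparison with \eqref{hformula}.
\end{proof}

\begin{lem}\label{kernel}
For $t-s\ge1$ and $w_0\in L^1\cap L^2$, we have $\|S(t,s)w_0\|_\infty\le C(t-s)^3\|w_0\|_1$.
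\end{lem}
\begin{proof}
We may assume $s=0$ and $w_0\in C_c^\infty$. Put $\eta=1/t$. By Lemma \ref{rep}, it suffices to show that
\begin{equation}\label{goal}
\Big|\int_{-R}^R[g_+^2]\,d\xi\Big|\le Ct^3+o(1)\qquad(R\to\infty,\ R\in\eta\mathbb N),
\end{equation}
with $o(1)$ locally uniform in $x'$.

Suppose first that $h(\xi_*+i\eta)=0$. A point $\xi+iy$ with $|\xi-\xi_*|\le2\eta$ and $0<y\le2\eta$ can be reached from $\xi_*+i\eta$ in $C+\log_2(\eta/y)$ steps of the kind allowed in Lemma \ref{jost}(iii). Along them $ty\le2$. Hence, for some constant $a>0$,
\begin{equation}\label{chain}
|h(\xi+iy)|\le C(\eta/y)^a .
\end{equation}
By Lemma \ref{jost}(i), the entire function $\eta^3T(\xi_*+\eta\zeta)^2$ is bounded by $\exp(C|y|^{-a})$ on the square $|\xi|,|y|<2$. Levinson's theorem (Theorem \ref{levinson}) gives
\begin{equation}\label{cross}
|T(\xi+iy)|^2\le C\eta^{-3}\qquad\text{for }|\xi-\xi_*|\le\eta,\ |y|\le\eta .
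\end{equation}

Now cut $[-R,R]$ into intervals $I$ of length $\eta$. Say that $I$ has type $+$ if $h\le0$ somewhere on $I+i\eta$, and type $-$ otherwise. Set
\[
F_+=g_+^2,\qquad F_-=g_+^2-T^2=2g_+g_--g_-^2 .
\]
Since $T$ is entire, $[F_+]=[F_-]$. For $I$ of type $\pm$, Cauchy's theorem writes $\int_I[g_+^2]\,d\xi$ as the clockwise integral of $F_\pm$ around the rectangle $I\times[-\eta,\eta]$. We add up these integrals.

{\it Horizontal sides.} On an interval of type $+$, either $h\le0$ throughout, or $h$ has a zero and $|h|\le C$ by \eqref{chain}. So on each interval of type $\pm$ we have $|g_\pm|^2\le C\eta^{-3}e^{-|h|}$ at height $\eta$ and at height $-\eta$. By Lemma \ref{jost}(ii),
\[
\int_\R e^{-|h(\xi+i\eta)|}d\xi\le\frac{2D+\eta^{-1}}{4t}\le C .
\]
Together with the integral bound for $g_+g_-$, the horizontal sides contribute at most $Ct^3$.

{\it Interior vertical sides.} These cancel between intervals of the same type. Between intervals of different types there remains the integral of $\pm T^2$ over a segment of length $2\eta$. Such a segment lies within distance $\eta$ of a zero $\xi_*$ of $h(\cdot+i\eta)$, so the integral is at most $C\eta^{-2}$ by \eqref{cross}. By Lemma \ref{jost}(ii), all zeros lie in an interval of length $D/(2t)\le C$. There are thus at most $C/\eta$ such segments, and they contribute at most $Ct^3$.

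{\it The two ends.} For large $R$, the last interval has type $+$ and the first has type $-$. With constants depending on $v$ and $t$, we have $|g_\pm|^2\le C_ve^{\mp2|y|z}$ and, by \eqref{asym}, $|g_+g_-|\le C_v|\zeta|^{-2}$. The sides $\xi=\pm R$ therefore contribute $O(1/R)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nls}]
Write the linearized equation as $w_t=iw_{xx}+\mathcal P(t)w$, where $|\mathcal Pw|\le6|v|^2|w|$. For $0\le\tau\le t$ and $\tau'=\max(\tau-1,0)$, Duhamel's formula gives
\[
w(\tau)=S(\tau,\tau')e^{i\tau'\Delta}w_0+\int_0^{\tau'}S(\tau,s)\mathcal P(s)e^{is\Delta}w_0\,ds=:w'(\tau)+w''(\tau).
\]
Here $\|w'\|_2\le C\|w_0\|_2$ by \eqref{expo}. Since $\|\mathcal P(s)e^{is\Delta}w_0\|_1\le6\|v\|_4^2\|w_0\|_2$, Lemma \ref{kernel} and \eqref{strich} give $\|w''\|_\infty\le C(1+t)^4\|w_0\|_2$. By \eqref{lin},
\[
\frac d{d\tau}\|w\|_2\le2\|v^2w\|_2\le2\|v\|_\infty^2\|w'\|_2+2\|v\|_4^2\|w''\|_\infty .
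\]
Integrating and using \eqref{strich}, we get $\|S(t,0)\|\le C(1+t)^5$. The constant depends only on the conserved mass, so the same bound holds for every $S(s,s')$ with $|s-s'|\le t$. The Lipschitz bound follows by integrating $D\Phi_t$ along segments.
\end{proof}

\section{Time-dependent quadratic dynamics}\label{secquad}
We return to a general potential satisfying (V), with $\varphi_0\in\h$. Put
$\omega(t)=\frac12\int_0^t\!\int(V*|\varphi_s|^2)|\varphi_s|^2\,dx\,ds$. For $0<|\lambda|\le1$ define the unitary propagator
\[
\W_\lambda(t,s)=e^{-i(\omega(t)-\omega(s))/\lambda^2}\,W(\varphi_t/\lambda)^*\,e^{-i(t-s)\mathcal H_{\lambda^2}}\,W(\varphi_s/\lambda).
\]

For bounded $V$ the following facts are classical \cite{Hep,GV}. Pass to the interaction picture, in which $\varphi_t$ becomes $u(t)=e^{-it\Delta}\varphi_t$. The generator $\G_\lambda(t)$ of $\W_\lambda$ is then the Wick quantization of the terms of degree at least two in $(z,\bar z)$ of
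\[
\frac1{2\lambda^2}\big\la(u+\lambda z)^{\otimes2},\VV(t)(u+\lambda z)^{\otimes2}\big\ra .
\]
In the language of Appendix \ref{appA}, $\G_\lambda=\frac12\sum_K\lambda^{\ell(K)-2}K^{Wick}$, where $K$ runs over the eleven vertices with $\ell(K)\ge2$ legs. The quadratic operator $\G_0$ generates a unitary propagator $\W_0$. For $|\lambda|\le1$ and vectors $\Psi$ with finitely many particles,
\begin{equation}\label{duhamel}
\partial_s\W_\lambda(t,s)\Psi=i\,\W_\lambda(t,s)\G_\lambda(s)\Psi .
\end{equation}
In the Schr\"odinger picture, $\W_0$ is the Bogoliubov propagator $U_2$, and
\begin{equation}\label{bogo}
U_2(t,s)W(f)U_2(t,s)^*=W(S(t,s)f),\qquad f\in\h .
\end{equation}

\begin{prop}\label{quad}
For $V$ satisfying {\rm(V)}, the Bogoliubov propagators of the $V^\nu$ converge strongly to a unitary propagator $U_2(t,s)$ which satisfies \eqref{bogo}. For $|t-s|\le T_0$ and $0<\lambda\le1$,
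\begin{equation}\label{step}
\|(\W_\lambda(t,s)-U_2(t,s))\Psi\|\le C\lambda\|(\N+1)^{3/2}\Psi\|,\qquad\|S(t,s)_-\|_{\HS}\le C .
\end{equation}
\end{prop}

In the next two lemmas $V$ is bounded, $0\le s\le t\le T_0$, and we work in the interaction picture. This is harmless because the free dynamics commutes with $\N$. Set
\[
D_n(t,s)=(-i)^n\int_{s<t_1<\dots<t_n<t}\G_\lambda(t_n)\cdots\G_\lambda(t_1)\,dt_1\cdots dt_n,\qquad P_M=\sum_{n<M}D_n .
\]
The operator $D_n$ is a polynomial in $\lambda$ of degree at most $2n$, and it changes $\N$ by at most $2n$.

\begin{lem}\label{dyson}
$\displaystyle\|D_n(t,s)1_k\|\le\frac1{n!}\Big[C(t-s)^\sigma(k+4n)\big(1+\lambda^2(k+4n)\big)\Big]^n$.
\end{lem}
\begin{proof}
Write $D_n$ as $(-i)^n/n!$ times the integral of the time-ordered product over $[s,t]^n$. Choose one of the eleven vertices in each factor, and let $\ell$ be the total number of legs. By Wick's theorem, the integral is the sum of $K_\Gamma^{Wick}$ over all diagrams $\Gamma$ on these labelled vertices. There are at most $2n$ outputs and $2n$ inputs, hence at most $\binom{2n}{l}(2n)^l$ diagrams with $l$ lines. By Lemma \ref{diagram} and \eqref{number}, each of them has norm at most $(C(t-s)^\sigma)^n(k+4n)^{\ell/2-l}$ on the range of $1_k$. The sum over all diagrams is therefore at most $(4C(t-s)^\sigma)^n(k+4n)^{\ell/2}$. It remains to multiply by $|\lambda|^{\ell-2n}$ and to use that each vertex has two, three or four legs.
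\end{proof}

These bounds are not summable in $n$ when $\lambda\ne0$. Unitarity nevertheless controls the remainder.

\begin{lem}\label{sewing}
Let $M_0=\lceil4/\sigma\rceil$. If $M\ge M_0$ and $\lambda^2M\le1$, then
\[
\|D_M(t,s)1_{8M}\|\le e^{-M},\qquad\|(\W_\lambda-P_M)(t,s)1_{8M}\|\le e^{-M}.
\]
\end{lem}
\begin{proof}
Let $k_j=8M+2Mj$. Suppose that $n\le M$ and $t-s\le2^{-j}T_0$. Since $M^n/n!\le e^M$, Lemma \ref{dyson} gives, for $T_0$ small,
\begin{equation}\label{Dn}
\|D_n(t,s)1_{k_{j+1}}\|\le e^M\big(CT_0^\sigma2^{-j\sigma}(j+1)^2\big)^n\le e^M\big(e^{-6}2^{-j\sigma/2}\big)^n .
\end{equation}
The case $j=0$, $n=M$ is the first claim.

Put $R=\W_\lambda-P_M$, and let $r_j$ be the supremum of $\|R(t,s)1_{k_j}\|$ over $t-s\le2^{-j}T_0$. Let $\tau$ be the midpoint of $[s,t]$. From $D_n(t,s)=\sum_{a+b=n}D_a(t,\tau)D_b(\tau,s)$ we get
\[
R(t,s)=\W_\lambda(t,\tau)R(\tau,s)+R(t,\tau)P_M(\tau,s)+\sum_{a,b<M,\ a+b\ge M}D_a(t,\tau)D_b(\tau,s).
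\]
The operator $P_M(\tau,s)1_{k_j}$ takes values in the range of $1_{k_{j+1}}$ and has norm at most $1+r_{j+1}$. By \eqref{Dn}, the last sum has norm at most $M^2e^{-4M}2^{-j\sigma M/2}\le e^{-M}4^{-j-1}$ on the range of $1_{k_j}$. Thus
\[
r_j\le r_{j+1}(2+r_{j+1})+e^{-M}4^{-j-1}.
\]
Consequently $r_{j+1}\le e^{-M}4^{-j-1}$ implies $r_j\le e^{-M}4^{-j}$. Iterating \eqref{duhamel} $M$ times gives $r_j\le C'2^{-jM}(j+1)^{2M}$, where $C'$ may depend on $M$ and $\|V\|_\infty$. So $r_j\le e^{-M}4^{-j}$ for large $j$, and by downward induction for $j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
Let $V$ be bounded. By time translation we may take $s=0$. Put $M_j=2^jM_0$, $\Pi_0=1_{8M_0}$ and $\Pi_j=1_{8M_j}-1_{4M_j}$ for $j\ge1$. On the range of $\Pi_j$ we have $M_j\le M_0(\N+1)$. Let $L=\lfloor1/(4\lambda^2)\rfloor$. The sum of the $\Pi_j\Psi$ with $M_j>L$ has norm at most $C\lambda^3\|(\N+1)^{3/2}\Psi\|$, so for this part unitarity suffices.

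For $M_j\le L$ and $\mu\in\{0,\lambda\}$, Lemma \ref{sewing} gives
\[
\W_\mu\Pi_j=P_{M_j}(\mu)\Pi_j+\sum_{M_j\le n<L}D_n(\mu)\Pi_j+O(e^{-L}),
\]
where we now display the dependence on the parameter. By the same lemma, the polynomial $P_{M_j}(\mu)\Pi_j$ is bounded by $2$ for $\mu^2\le1/M_j$, and $D_n(\mu)\Pi_j$ is bounded by $e^{-n}$ for $\mu^2\le1/n$. Bernstein's inequality (Theorem \ref{bernstein}) yields
\[
\|(P_{M_j}(\lambda)-P_{M_j}(0))\Pi_j\|\le6\lambda M_j^{3/2},\qquad\|(D_n(\lambda)-D_n(0))\Pi_j\|\le3\lambda n^{3/2}e^{-n}.
\]
For $j\ge1$ the range of $P_{M_j}\Pi_j$ lies in $\{2M_j<\N<10M_j\}$. These sets have bounded overlap, so the first terms add up to at most $C\lambda\|(\N+1)^{3/2}\Psi\|$. The other terms add up to at most $C(\lambda+Le^{-L})\|\Psi\|\le C\lambda\|\Psi\|$. This proves the first inequality in \eqref{step}. For $\lambda=0$, Lemma \ref{sewing} gives $\W_0\Omega=P_{M_0}\Omega+\sum_{n\ge M_0}D_n\Omega$ with $\|D_n\Omega\|\le e^{-n}$. Hence $\|\N^{1/2}U_2\Omega\|\le C$.

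For general $V$ and fixed $\lambda>0$, the operators $\W_\lambda$ associated with $V^\nu$ converge strongly to the one associated with $V$. As the estimates are uniform in $\nu$ and $\lambda$ is arbitrary, the Bogoliubov propagators form a strongly Cauchy family for $|t-s|\le T_0$, and then for all $t,s$. The propagator law, \eqref{bogo} and the estimates pass to the limit. Finally, \eqref{bogo} implies
\begin{equation}\label{UNU}
U_2^*\,\N\,U_2=\big(\|Sz\|^2\big)^{Wick}+\|S_-\|_{\HS}^2 ,
\end{equation}
and in particular $\|S_-\|_{\HS}=\|\N^{1/2}U_2\Omega\|\le C$.
\end{proof}

\begin{cor}\label{moments}
For $s,s'$ between $0$ and $t$, with $\|\varphi_0\|=1$ in the second inequality,
\begin{gather*}
|S(s,s')|\le C(1+|t|)\Lambda(t)^2,\qquad|S^\perp(s,s')|\le C(1+|t|)\Lambda_\perp(t)^2,\\
\|(\N+1)^{3/2}U_2(s,s')\Psi\|\le C(1+|t|)^3\Lambda(t)^6\|(\N+1)^{3/2}\Psi\|.
\end{gather*}
\end{cor}
\begin{proof}
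The first two bounds follow from \eqref{leibniz} and \eqref{step}, by cutting time into steps of length at most $T_0$. The operator \eqref{UNU} is a sum of Wick monomials of degree at most two whose kernels have norm at most $C|S|^2$. Applying it twice and using \eqref{number}, we get $\|(\N+1)^2U_2\Psi\|\le C|S|^4\|(\N+1)^2\Psi\|$. Interpolation with unitarity gives the last bound.
\end{proof}

\section{Propagation of coherent states}\label{seccoh}
\begin{thm}\label{coherent}
Assume {\rm(V)} and let $\varphi_0\in L^2(\R^d)$. For all $t\in\R$, $\eps\in(0,1]$ and $\Psi\in\mathcal D(\N^{3/2})$,
\[
\Big\|e^{-it\mathcal H_\eps}W\Big(\frac{\varphi_0}{\sqrt\eps}\Big)\Psi-e^{i\omega(t)/\eps}W\Big(\frac{\varphi_t}{\sqrt\eps}\Big)U_2(t,0)\Psi\Big\|
\le C(1+|t|)^4\Lambda(t)^6\,\sqrt\eps\;\|(\N+1)^{3/2}\Psi\| .
\]
The factor $(1+|t|)^4\Lambda(t)^6$ is always at most $Ce^{C|t|}$. It is at most $C(1+|t|)^{34}$ when $d=1$ and $V=\kappa\delta$, $\kappa\ge0$.
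\end{thm}
\begin{proof}
Let $\lambda=\sqrt\eps$, $J=\lceil t/T_0\rceil$ and $t_j=jt/J$. The left side is the norm of
\[
(\W_\lambda-U_2)(t,0)\Psi=\sum_{j<J}\W_\lambda(t,t_{j+1})\,(\W_\lambda-U_2)(t_{j+1},t_j)\,U_2(t_j,0)\Psi .
\]
Apply \eqref{step} and Corollary \ref{moments} to each term. The last two statements follow from \eqref{expo} and Theorem \ref{nls}.
\end{proof}

\begin{remark}
For $V=\delta$ and $\varphi_0\in H^2$, our $U_2$ is the propagator constructed in \cite{AB}, since both are the strong limit of $\W_{\sqrt\eps}$. Interpolation with the trivial bound $2\|\Psi\|$ gives the error $C(1+|t|)^{12}\eps^{1/6}\|(\N+1)^{1/2}\Psi\|$. The norm of $\Psi$ used in \cite[Proposition 6.1]{AB} dominates this one. So that proposition is improved on its whole domain.
\end{remark}

\section{Propagation of chaos}\label{secchaos}
\begin{thm}\label{chaos}
Assume {\rm(V)}. For all unit vectors $\varphi_0\in L^2(\R^d)$ and $\Psi\in L^2_s(\R^{dN})$, all $1\le k\le N$ and all $t\in\R$,
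\begin{equation}\label{main}
\Tr\big|\gamma_k^t-\p_t^{\otimes k}\big|\le Ck^4\big((1+|t|)\Lambda_\perp(t)\big)^9\Big(\Tr\big|\gamma_1^0-\p_0\big|+\frac1N\Big).
\end{equation}
The factor $((1+|t|)\Lambda_\perp(t))^9$ is always at most $Ce^{C|t|}$. When $d=1$ and $V=\kappa\delta$, $\kappa\ge0$, the bound \eqref{intro} holds.
\end{thm}

We prepare the proof with three lemmas. Observables will take values in an auxiliary separable Hilbert space $\K$. For a bounded operator $B:\h^{\otimes m}\to\K\otimes\h^{\otimes m}$, let
\[
\widehat B:L^2_s(\R^{dN})\to\K\otimes L_s^2(\R^{dN})
\]
be the average of $B$ over all ordered $m$-tuples of distinct particles, with $\widehat B=0$ if $m>N$. The symbol of $B$ is $b_B(\psi)=\la\psi^{\otimes m},B\psi^{\otimes m}\ra\in\K$.

\begin{lem}\label{egorov}
Let $A:\h\to\K\otimes\h$ be bounded and $0\le t\le T_0$. There are $m$-particle operators $B_m$, $m\ge1$, independent of $N$, such that $\|B_m\|\le C2^{-m}\|A\|$ and
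\[
\Big\|e^{it{\rm H}_N}\widehat Ae^{-it{\rm H}_N}-\sum_m\widehat B_m\Big\|\le\frac{C\|A\|}N,\qquad
\sum_mb_{B_m}(\psi)=b_A(\Phi_t\psi)\quad\text{for }\|\psi\|=1 .
\]
\end{lem}
\begin{proof}
Let $\|A\|=1$ and $\rho=8e$, and suppose first that $V$ is bounded. For a set $Z$ of particles containing $1$, let $H_Z(g)$ be the Hamiltonian of these particles alone, and let $A$ act on particle $1$. Define
\[
A^Z(g)=e^{itH_Z(g)}Ae^{-itH_Z(g)},\qquad E_m(g)=\sum_{1\in Z\subset\{1,\dots,m\}}(-1)^{m-|Z|}A^Z(g).
\]
M\"obius inversion and symmetrization give
\begin{equation}\label{moebius}
e^{it{\rm H}_N}\widehat Ae^{-it{\rm H}_N}=\sum_{m=1}^N\binom{N-1}{m-1}\widehat{E_m(1/N)} .
\end{equation}

The function $E_m$ is entire. By Lemma \ref{complex}, $\|E_m(g)\|\le2^{m-1}e^{m/2}\le4^m$ for $|g|\le\rho/m$. The coefficient of $g^n$ in $A^Z$ is a sum of integrals of $n$-fold commutators of $e^{-it\Delta}Ae^{it\Delta}$ with pair interactions. A nonzero commutator of this kind involves at most $n+1$ particles. The alternating sum keeps only those which involve all $m$ particles. Hence $E_m$ vanishes to order at least $m-1$ at $g=0$. Let $(m-1)!\,B_m$ be its coefficient of $g^{m-1}$. The Schwarz lemma gives
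\[
(m-1)!\,\|B_m\|\le4^m(m/\rho)^{m-1},\qquad\|E_m(g)-(m-1)!\,g^{m-1}B_m\|\le2\cdot4^m(m|g|/\rho)^m
\]
for $|g|\le\rho/m$. As $m^m\le e^mm!$, we get $\|B_m\|\le\rho\,2^{-m}$. We may take $g=1/N$ because $m\le N$. Also
\[
0\le1-\binom{N-1}{m-1}\frac{(m-1)!}{N^{m-1}}\le\frac{m^2}N .
\]
So the $m$-th term of \eqref{moebius} differs from $\widehat B_m$ by at most $Cm^22^{-m}/N$, which proves the norm estimate.

Take the expectation in $\psi^{\otimes N}$ and let $N\to\infty$. Theorem \ref{spohn} gives the identity of symbols for $\psi\in H^1$, and by continuity for all unit vectors.

For general $V$, apply this to $V^\nu$ and choose a subsequence along which every $B_m$ converges in the weak operator topology. All three assertions pass to the limit.
\end{proof}

Fix a unit vector $\varphi$, and put $\p=|\varphi\ra\la\varphi|$, $\q=1-\p$ and
\[
\N_+=\sum_{j=1}^N\q_j,\qquad n=\frac{\N_++1}N\in\Big[\frac1N,2\Big].
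\]
Let $L:\varphi^\perp\to\K$ be real-linear with $|L|<\infty$, and let $(e_\alpha)$ be an orthonormal basis of $\varphi^\perp$. Define the one-particle operator $A[L]$ by
\[
A[L]f=L_+f\otimes\varphi\quad(f\perp\varphi),\qquad A[L]\varphi=\sum_\alpha L_-e_\alpha\otimes e_\alpha .
\]
Then $\|A[L]\|=|L|$, the symbol of $A[L]$ vanishes at $\varphi$, and its differential there restricts to $L$ on $\varphi^\perp$. Every bounded $A$ with $\p A\p=0$ and $\q A\q=0$ has this form. The operator $\widehat A[L]$ is the sum of two terms $A^\pm$ which change $\N_+$ by $\pm1$. Since $\|\q_1\Psi\|\le\|n^{1/2}\Psi\|$ for symmetric $\Psi$, we have
\begin{equation}\label{linobs}
\|A^\pm\Psi\|\le|L|\,\|n^{1/2}\Psi\|,\qquad\widehat A[{\rm Id}]^*\widehat A[{\rm Id}]=\frac{\N_+(N-\N_++1)}{N^2}.
\end{equation}
The identity follows from $\widehat A[{\rm Id}]=N^{-1}\sum_\alpha e_\alpha\otimes a^*(\varphi)a(e_\alpha)$.

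\begin{lem}\label{taylor}
For an $m$-particle operator $B$, let $B^\flat=b_B(\varphi)\otimes1+A[db_B(\varphi)|_{\varphi^\perp}]$. Then $\|B^\flat\|\le3m\|B\|$, and
\[
\|n^{-s}(\widehat B-\widehat{B^\flat})\,n^{s-1}\|\le Cm^4\|B\|\qquad\text{for }s\in\{0,\tfrac12\}.
\]
\end{lem}
\begin{proof}
Let $B^{(j)}$ be the partial expectation of $B$ in the state $\varphi$ in all variables except the $j$-th. Then $B^\flat=b_B(\varphi)\otimes1+\sum_j(\q B^{(j)}\p+\p B^{(j)}\q)$, which gives the first bound. It also gives the second when $m>N$, since $n\ge1/N$.

Let $m\le N$. Let $Q_r$ and $Q_{\ge r}$ project onto the states in which exactly $r$, respectively at least $r$, of the first $m$ particles are orthogonal to $\varphi$. Take symmetric unit vectors $\Psi,\Psi'$ with $\N_+=l$ and $\N_+=l'$, and put $\beta=m\max(l,l')/N$. Then
\[
\|Q_{\ge r}\Psi\|^2\le\binom mr\|\q_1\cdots\q_r\Psi\|^2\le\beta^r ,
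\]
and likewise for $\Psi'$. In $\la\Psi',\widehat B\Psi\ra=\la\Psi',B_{1\dots m}\Psi\ra$, the parts $Q_{\ge2}BQ_0$, $Q_0BQ_{\ge2}$ and $Q_{\ge1}BQ_{\ge1}$ each contribute at most $\beta\|B\|$. The remaining parts are
\[
Q_0BQ_0=b_B(\varphi)\otimes Q_0,\qquad Q_1BQ_0+Q_0BQ_1=\sum_{j\le m}(\q B^{(j)}\p+\p B^{(j)}\q)_j\prod_{i\le m,\,i\ne j}\p_i .
\]
Replace $Q_0$ and the products of the $\p_i$ by $1$. Each replacement inserts a projection below $Q_{\ge1}$ which commutes with the other factor, so the total cost is at most $Cm\beta\|B\|$. The result is $\la\Psi',\widehat{B^\flat}\Psi\ra$.

The matrix element of $\widehat B-\widehat{B^\flat}$ is thus at most $Cm^2\|B\|\max(l,l')/N$. It vanishes unless $|l-l'|\le m$, and in that case $\max(l,l')\le m(\min(l,l')+1)$. Schur's test concludes the proof.
\end{proof}

\begin{lem}\label{onestep}
Let $0\le\tau\le T_0$ and $U=e^{-i\tau{\rm H}_N}$. Let $n,A[\cdot]$ refer to $\varphi_t$, and let $n',A'[\cdot]$ refer to $\varphi_{t+\tau}$. Then
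\[
\|n'^{1/2}U\Psi\|\le C\|n^{1/2}\Psi\|,\qquad\|n'U\Psi\|\le C\|n\Psi\|,
\]
and
\[
U^*\widehat{A'}[L]\,U=\widehat A[LS^\perp(t+\tau,t)]+R,\qquad\|Rn^{-1}\|+\|n^{-1/2}Rn^{-1/2}\|\le C|L| .
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{egorov} to a one-particle operator $A$, and Lemma \ref{taylor} to each $B_m$. Since $n\ge1/N$, we get $U^*\widehat AU=\sum_m\widehat{B_m^\flat}+R$, with $R$ as stated and $\|A\|$ in place of $|L|$. The series of symbols can be differentiated term by term, and $\varphi_t^\perp$ is tangent to the unit sphere. So $\sum_mB_m^\flat$ is determined by the value of $b_A\circ\Phi_\tau$ at $\varphi_t$ and its differential on $\varphi_t^\perp$. For $A=A'[L]$ these are $0$ and $LS^\perp(t+\tau,t)$. For $A=\q_{t+\tau}$ both vanish and $\widehat A=n'-1/N$, which gives the first two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
Let $J=\lceil t/T_0\rceil$, $t_j=jt/J$ and $U=e^{-i(t/J){\rm H}_N}$. Let $n_j$ be the operator $n$ associated with $\varphi_{t_j}$. By Corollary \ref{moments}, $|S^\perp(t_l,t_j)|\le K:=CJ\Lambda_\perp(t)^2$, and we may assume $K\ge1$. Put $x=\|n_0^{1/2}\Psi\|$, so that
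\[
N^{-1}\le x^2=\Tr(\q_0\gamma_1^0)+N^{-1}\le\Tr|\gamma_1^0-\p_0|+N^{-1}.
\]

{\it Step 1: the number of excitations.} We claim that
\begin{equation}\label{excit}
\|n_l^{1/2}U^l\Psi\|\le C(JK)^2x,\qquad0\le l\le J .
\end{equation}
Let $\delta\in(0,\frac12]$, to be chosen below. Put $\chi_j=f(n_j/\delta)$, where $f(y)=\min(1,(2-2y)_+)$. Define a truncated evolution by
\[
\Psi^0=\chi_0\Psi,\qquad\Psi^{j+1}=\chi_{j+1}U\Psi^j,\qquad x_j=\|n_j^{1/2}\Psi^j\| .
\]
Fix $l\le J$, and for $j\le l$ let $A_j=\widehat A[S^\perp(t_l,t_j)]$, associated with $\varphi_{t_j}$. We have $\|n_j\Psi^j\|\le\sqrt\delta\,x_j$. The function $\chi_j$ varies by at most $2/(N\delta)$ when $\N_+$ changes by one. Lemma \ref{onestep} and \eqref{linobs} therefore give
\[
\|A_{j+1}\Psi^{j+1}\|\le\|A_{j+1}U\Psi^j\|+\|[A_{j+1},\chi_{j+1}]U\Psi^j\|\le\|A_j\Psi^j\|+CK\Big(\sqrt\delta+\frac1{N\delta}\Big)x_j .
\]
By \eqref{linobs} we also have $\|A_0\Psi^0\|\le2Kx$ and $x_l^2\le2\|A_l\Psi^l\|^2+1/N$. Hence, for a constant $C_1\ge1$,
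\[
x_l\le C_1Kx+C_1K\Big(\sqrt\delta+\frac1{N\delta}\Big)\sum_{j<l}x_j .
\]
Choose $\sqrt\delta=1/(4C_1JK)$. If $N<\delta^{-3/2}$, then \eqref{excit} is trivial, because its left side is at most $\sqrt2\le\sqrt{2N}\,x$. Otherwise $1/(N\delta)\le\sqrt\delta$, and we obtain $\max_lx_l\le2C_1Kx$.

It remains to estimate what the cutoffs removed. We have $1-\chi_j\le(2n_j/\delta)^{1/2}$. By Lemma \ref{onestep}, each cutoff removes a vector of norm at most $C\delta^{-1/2}Kx$. Thus $\|U^l\Psi-\Psi^l\|\le C(JK)^2x$. Since $n_l\le2$, \eqref{excit} follows.

{\it Step 2: the one-particle function.} Splitting $\gamma_1^t-\p_t$ into blocks gives
\[
\Tr|\gamma_1^t-\p_t|\le2\Tr(\q_t\gamma_1^t)+2\|\q_t\gamma_1^t\varphi_t\| .
\]
The first term is at most $C(JK)^4x^2$ by \eqref{excit}. For a unit vector $f\perp\varphi_t$, take $\K=\C$ and $L=\la f,\cdot\ra$. Then $\la f,\gamma_1^t\varphi_t\ra$ is the expectation of $\widehat A[L]$ in $U^J\Psi$. The Hilbert--Schmidt norm of a functional is its operator norm, so $|LS^\perp(t,t_j)|\le\Lambda_\perp(t)$. Applying Lemma \ref{onestep} $J$ times, we get
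\[
|\la f,\gamma_1^t\varphi_t\ra|\le\big|\Tr\big((\gamma_1^0-\p_0)A[LS^\perp(t,0)]\big)\big|+C\Lambda_\perp(t)\sum_{j<J}\|n_j^{1/2}U^j\Psi\|^2 .
\]
By \eqref{excit}, this is at most $CJ\Lambda_\perp(t)(JK)^4\big(\Tr|\gamma_1^0-\p_0|+1/N\big)$. As $(JK)^4\le CJ^8\Lambda_\perp(t)^8$, this proves \eqref{main} for $k=1$.

{\it Step 3: general $k$.} For a bounded operator $B$ on $\h^{\otimes k}$, Lemma \ref{taylor} at $\varphi_t$ gives
\[
\big|\Tr\big((\gamma_k^t-\p_t^{\otimes k})B\big)\big|\le\big|\Tr\big((\gamma_1^t-\p_t)B^\flat\big)\big|+Ck^4\|B\|\,\|n_J^{1/2}U^J\Psi\|^2 .
\]
This proves \eqref{main}. The last two assertions follow from \eqref{expo} and Theorem \ref{nls}.
\end{proof}

We finish by showing in what sense \eqref{main} is optimal.

\begin{prop}\label{sharp}
Fix a unit vector $\varphi_0$.
\begin{itemize}
\item[(i)] Let $C_*(t)$ be the least constant such that $\Tr|\gamma_1^t-\p_t|\le C_*(t)(\Tr|\gamma_1^0-\p_0|+1/N)$ for all $N$ and $\Psi$. Then
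\[
\Lambda_\perp(t)^{1/2}\le\sup_{s\text{ between }0\text{ and }t}C_*(s)\le C\big((1+|t|)\Lambda_\perp(t)\big)^9 .
\]
\item[(ii)] For $\Psi=\varphi_0^{\otimes N}$,
\[
\liminf_{N\to\infty}N\Tr|\gamma_1^t-\p_t|\ge2\|S^\perp(t,0)_-\|_{\HS}^2 .
\]
If $d=1$, $V=\kappa\delta$ with $\kappa\ne0$, and $\varphi_0\in H^1$, the right side is positive for all small $t\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
(i) The upper bound is Theorem \ref{chaos}. Take $\Psi=\psi^{\otimes N}$ and let $N\to\infty$. By that theorem applied to $\psi$, we get $\|\q_s\Phi_s\psi\|\le C_*(s)\|\q_0\psi\|$. Letting $\psi\to\varphi_0$ gives $\|S^\perp(s,0)\|\le C_*(s)$. A symplectic map and its inverse have the same norm, so $\|S^\perp(s,s')\|\le C_*(s)C_*(s')$.

(ii) By Lemma \ref{onestep}, $\|n_jU^j\Psi\|\le C^j/N$. For fixed $t$ the same lemma then gives
\[
\|\widehat A[{\rm Id}]U^J\Psi\|=\|\widehat A[S^\perp(t,0)]\varphi_0^{\otimes N}\|+O(N^{-1})=N^{-1/2}\|S^\perp(t,0)_-\|_{\HS}+O(N^{-1}).
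\]
By \eqref{linobs}, the square of the left side is at most $\Tr(\q_t\gamma_1^t)\le\frac12\Tr|\gamma_1^t-\p_t|$. This proves the inequality. If $\varphi_0\in H^1(\R)$, then $\varphi\in C(\R;L^\infty)$, and Duhamel's formula gives
\[
S^\perp(t,0)_-f=-i\kappa t\,\q_0(\varphi_0^2\bar f)+o(t),\qquad f\perp\varphi_0 .
\]
Multiplication by $\varphi_0^2$ has infinite rank, so $\q_0(\varphi_0^2\bar f)\ne0$ for some $f\perp\varphi_0$.
\end{proof}

\appendix
\begin{center}{\bf\Large Appendix}\end{center}

\section{A many-time estimate}\label{appA}
In this appendix $V$ is bounded and $u(t)=e^{-it\Delta}\varphi_t$. The operator $\VV(t)$ on $\h^{\otimes2}$ has two inputs and two outputs. A {\it vertex} is a function $K(t):\h^{\otimes r}\to\h^{\otimes s}$ obtained by contracting some of them, possibly none, with $u(t)$. The remaining $r$ inputs and $s$ outputs are its {\it legs}.

A {\it diagram} $\Gamma$ consists of vertices $K_1,\dots,K_n$ and of lines. Each line joins an output of one vertex to an input of another. Each leg is used at most once, and there is no oriented cycle. Composing the $K_i(t_i)$ along the lines gives an operator $K_\Gamma(t_1,\dots,t_n)$ from the free inputs to the free outputs. The {\it amplitude} of $\Gamma$ on an interval $I$ is
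\[
K_\Gamma=\int_{I^n}\ \prod_{\text{lines }i\to j}1_{\{t_i<t_j\}}\ K_\Gamma(t_1,\dots,t_n)\,dt_1\cdots dt_n .
\]

\begin{lem}\label{diagram}
For every interval $I\subset[0,T_0]$ and every diagram with $n$ vertices, $\|K_\Gamma\|\le(C|I|^\sigma)^n$.
\end{lem}
\begin{proof}
Assume $T_0\le1$. Put $b=\frac12+\frac{1-\theta}8$, so that $3-4b-\theta=\sigma$. Let
\[
X=H^b(\R;\h),\qquad Y=H^{1-b}(\R;\h),\qquad Y'=H^{b-1}(\R;\h).
\]
All tensor products are Hilbert tensor products. We have $X\subset Y$. Since $b>\frac12$, the space $X^{\otimes m}$ consists of bounded continuous $\h^{\otimes m}$-valued functions of $m$ times. Convolution $G$ with $1_{[0,1]}$ maps $Y'$ boundedly into $X$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$.

{\it Step 1.} For $F,F'\in X^{\otimes2}$ we claim that
\begin{equation}\label{twotime}
\Big|\int_I\la F'(t,t),\VV(t)F(t,t)\ra\,dt\Big|\le C|I|^\sigma\|F'\|_{Y^{\otimes2}}\|F\|_{Y^{\otimes2}} .
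\end{equation}
Let $w=|V_i(x_1-x_2)|^{1/2}$ with $i\in\{1,2\}$, and write $\Delta=\Delta_1+\Delta_2$. By the Cauchy--Schwarz inequality, it suffices to bound the map
\[
\mathcal T:Y^{\otimes2}\to L^2(I;\h^{\otimes2}),\qquad(\mathcal TF)(t)=we^{it\Delta}F(t,t),
\]
by $C|I|^{\sigma/2}$. The operator $\mathcal T\mathcal T^*$ has the kernel $k(t-t')^2\,we^{i(t-t')\Delta}w$. Here $k$ is the Bessel kernel of $(1-\partial_t^2)^{b-1}$, which satisfies $0\le k(t)\le C|t|^{1-2b}$.

We have $\|we^{it\Delta}w\|\le C|t|^{-\theta}$ for $|t|\le1$. For $V_2$ this is trivial. For $V_1$, the motion of the centre of mass commutes with $w$. In the relative variable, $w\in L^{2p}$, and we use H\"older's inequality and the dispersive estimate from $L^{2p/(p+1)}$ to its dual. The kernel of $\mathcal T\mathcal T^*$ thus has norm at most $C|t-t'|^{\sigma-1}$. Schur's test proves \eqref{twotime}.

{\it Step 2.} Consider the equation
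\[
\tilde u=\chi\varphi_0-iG\big[1_{[0,T_0]}\,\la\tilde u|_2\VV\,(\tilde u\otimes\tilde u)\big],
\]
where $\la\tilde u|_2$ is contraction in the second variable. By \eqref{twotime} and duality, the cubic term comes from a real-trilinear map on $X$ of norm at most $CT_0^\sigma$. For $T_0$ small there is therefore a solution with $\|\tilde u\|_X\le C$. On $[0,T_0]$ the equation is the integral form of \eqref{hartree} in the interaction picture, so $\tilde u=u$ there. Inserting $\tilde u$ in the contracted legs of \eqref{twotime}, we obtain for every vertex
\[
\Big|\int_I\la F'(t,\dots,t),K(t)F(t,\dots,t)\ra\,dt\Big|\le C|I|^\sigma\|F'\|_{Y^{\otimes s}}\|F\|_{X^{\otimes r}} .
\]

{\it Step 3.} By duality and the boundedness of $G^{\otimes s}$, the formula
\[
(\mathcal B_KF)(\tau_1,\dots,\tau_s)=\int_I\ \prod_{i=1}^s1_{[0,1]}(\tau_i-t)\ K(t)F(t,\dots,t)\,dt
\]
defines an operator $\mathcal B_K:X^{\otimes r}\to X^{\otimes s}$ of norm at most $C|I|^\sigma$. Tensoring it with the identity on further copies of $X$ does not change its norm.

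Number the vertices of $\Gamma$ so that every line goes from a smaller to a larger index. Apply $f\mapsto\chi f$, from $\h$ to $X$, on each free input. Then apply $\mathcal B_{K_1},\dots,\mathcal B_{K_n}$ on the appropriate factors, and evaluate each free output at time $1$. Since $I\subset[0,1]$, the indicator on a line $i\to j$ is $1_{\{t_i\le t_j\}}$, and the indicators on free outputs equal $1$. The composition is therefore $K_\Gamma$. There are at most $4n$ free legs, each costing a constant factor. This proves the lemma.
\end{proof}

\section{Known results used in the text}\label{appB}
\begin{thm}[Levinson, see {\cite[Section VII.D]{Ko}}]\label{levinson}
Let $\mu:(0,2)\to[e,\infty)$ be nonincreasing with $\int_0^2\log\log\mu(y)\,dy<\infty$. There is a constant $C_\mu$ with the following property. If $F$ is holomorphic on $\{|\xi|,|y|<2\}$ and $|F(\xi+iy)|\le\mu(|y|)$ for $y\ne0$, then $|F|\le C_\mu$ on $\{|\xi|,|y|\le1\}$.
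\end{thm}

\begin{thm}[Bernstein]\label{bernstein}
If a polynomial $Q$ of degree at most $n$ satisfies $|Q|\le B$ on $[-a,a]$, then $|Q'(\mu)|\le nB(a^2-\mu^2)^{-1/2}$ for $|\mu|<a$.
\end{thm}
By taking matrix elements, the same holds for polynomials whose coefficients are bounded operators.

\begin{thm}[{\cite{Spo,KP}}]\label{spohn}
Let $V$ be bounded, real and even, and let $\Psi=\psi^{\otimes N}$ with $\psi\in H^1(\R^d)$ a unit vector. Then for every $t$, $\gamma_1^t\to|\Phi_t\psi\ra\la\Phi_t\psi|$ in trace norm as $N\to\infty$.
\end{thm}

\end{document}
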